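\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\scr}{\mathscr}

\begin{document}

\title[Detachments of Amalgamated Hypergraphs]{Detachments of Amalgamated Hypergraphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To \textit{detach} a hypergraph is to replace each vertex by several new vertices and to distribute its incidences among them. Bahmanian proved that an edge-colored amalgamated 3-uniform hypergraph has a 3-uniform detachment in which degrees and multiplicities are distributed as evenly as possible, both overall and in every color. We give a self-contained proof of about one page, valid for edges of all sizes. Dealing out the edges cyclically gives the right multiplicities. Among the detachments with the right multiplicities, one that minimizes a sum of squared degrees also has the right degrees. The only fact needed from graph theory is that a union of two matchings is bipartite.
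\end{abstract}

\maketitle

\section{Introduction}

Roughly speaking, an \textit{amalgamation} of a hypergraph merges groups of vertices into single vertices while keeping every edge, and a \textit{detachment} reverses this operation. A hypergraph usually has many detachments. The useful ones are those that treat the vertices coming from a common vertex almost equally. Precise definitions are given in Section \ref{notation}.

Hilton \cite{H} and Hilton and Rodger \cite{HR} constructed Hamiltonian decompositions by detaching edge-colored graphs, and Nash-Williams \cite{NW} proved a general detachment theorem for graphs. Bahmanian \cite[Theorem 3.1]{B3} proved a detachment theorem for 3-uniform hypergraphs, which is our subject here. He then removed the restriction on edge sizes \cite[Theorem 4.1]{BI}, obtaining a generalization of Baranyai's theorem \cite{Bar}. For a refinement that also controls connectivity, and for recent applications to embeddings, see \cite{BC1,BC2}.

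The proofs in \cite{B3,BI,BC1} have a common plan. New vertices are split off one at a time. Each split is supplied by a lemma of Nash-Williams \cite[Lemma 2]{NW}, which selects, up to rounding, a fraction $1/\ell$ of every set in two laminar families. An induction then follows the degrees and multiplicities, normalized by products of binomial coefficients, through the partly detached hypergraphs. In \cite{B3} this takes twelve one-step relations and seventeen inductive statements, together with their colored versions. The proof in \cite{BI}, the simplest known to us, reduces these numbers to five and two, and relies on the same lemma.

We prove the theorem, for all edge sizes, by detaching every vertex at once. The multiplicity conditions on their own are met by dealing out the edges like cards. We then show that the degrees of two vertices can be evened out, in all colors together, without losing these conditions. An extremal choice finishes the proof. No partly detached hypergraphs, binomial identities or outside results are needed. We do not address the connectivity statement of \cite{BC1}.

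The closest earlier work in method is that of Bryant \cite{Bry}, from which we take the idea of balancing two vertices at a time; see also Bryant and Maenhaut \cite{BM} for graphs, and de Werra \cite{dW} for the older technique of balancing two colors at a time. Bryant's theorem rearranges the colors of a fixed hypergraph so that each color class is almost regular on a set of vertices, provided that every permutation of this set is an automorphism. It gives a short proof of Baranyai's theorem. In the detachment theorem there need be no such symmetry, so the underlying hypergraph has to change too, and the multiplicities within each color must also be controlled. Our exchange does this by means of Lemma \ref{halve}. That lemma is an instance of the case $\ell=2$ of the lemma of Nash-Williams, and we prove it directly by the folklore device of two-coloring a union of two matchings. What we add is the observation that the multiplicities can be settled first and then survive every exchange, so that halving is enough.

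Sections \ref{notation} and \ref{statement} contain the definitions and the theorem. Section \ref{factor} recalls its application to factorizations. The whole proof is in Section \ref{proof}, and Section \ref{algo} turns it into an algorithm.

\section{Notation and More Precise Definitions}\label{notation}

We write $\mathbb N$ for the set of positive integers, and $a\approx b$ for $\lfloor b\rfloor\le a\le\lceil b\rceil$.

A \textit{hypergraph} $\scr F$ has a finite vertex set $V(\scr F)$ and a finite edge set $E$, and each edge has a \textit{type}, the finite nonempty multiset of vertices that it joins. Different edges may have the same type. The \textit{multiplicity} $m_{\scr F}(X)$ of a multiset $X$ is the number of edges of type $X$. The \textit{degree} $d_{\scr F}(x)$ is the total number of occurrences of $x$ in the edges. A hypergraph is \textit{3-uniform} if every type consists of three distinct vertices.

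A \textit{$k$-edge-coloring} is a partition of $E$ into possibly empty classes $E_1,\dots,E_k$, and $\scr F(j)$ is the hypergraph with vertex set $V(\scr F)$ and edge set $E_j$. To treat colored and uncolored statements together, we put
\[
E_0=E \quad\text{and}\quad \scr F(0)=\scr F.
\]

Let $g:V(\scr F)\to\mathbb N$. Take disjoint sets $W_x$ with $|W_x|=g(x)$ for $x\in V(\scr F)$, let $W$ be their union, and let the \textit{amalgamation function} $\Psi:W\to V(\scr F)$ send $W_x$ to $x$. A \textit{$g$-detachment} of $\scr F$ is a hypergraph $\scr G$ on $W$, with the same edges and colors, such that $\Psi$ maps the type of each edge in $\scr G$ to its type in $\scr F$, repetitions being counted.

Suppose that each $x\in V(\scr F)$ occurs $\mu(x)$ times in a multiset $X$. A \textit{lift} of $X$ is a set $T\subseteq W$ with $|T\cap W_x|=\mu(x)$ for all $x$. The number of lifts of $X$ is
\[
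\tilde g(X)=\prod_{x\in V(\scr F)}\binom{g(x)}{\mu(x)}.
\]
Thus a $g$-detachment in which no edge repeats a vertex is just a choice, for each edge, of a lift of its type.

In \cite{B3} the occurrences of vertices in edges are named objects, called \textit{hinges}. To pass to that language, whenever an edge receives the lift $T$, attach its hinges at $x$ bijectively to the vertices of $T\cap W_x$. The choice of bijection affects no degree or multiplicity.

\section{Statement of the Main Theorem}\label{statement}

\begin{theorem}[Bahmanian \cite{B3,BI}]\label{main}
Let $\scr F$ be a $k$-edge-colored hypergraph, and let $g:V(\scr F)\to\mathbb N$ be such that no vertex $x$ occurs more than $g(x)$ times in any edge. Then $\scr F$ has a $g$-detachment $\scr G$ in which no edge repeats a vertex, and which satisfies the following for every $x\in V(\scr F)$, every $u\in W_x$, every multiset $X$ of vertices of $\scr F$, every lift $T$ of $X$, and every $j\in\{1,\dots,k\}$:
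\begin{itemize}
\item[\textup{(A1)}] $d_{\scr G}(u)\approx d_{\scr F}(x)/g(x)$;
\item[\textup{(A2)}] $d_{\scr G(j)}(u)\approx d_{\scr F(j)}(x)/g(x)$;
\item[\textup{(A3)}] $m_{\scr G}(T)\approx m_{\scr F}(X)/\tilde g(X)$;
\item[\textup{(A4)}] $m_{\scr G(j)}(T)\approx m_{\scr F(j)}(X)/\tilde g(X)$.
\end{itemize}
\end{theorem}

When every type has three elements, counted with repetition, this is exactly \cite[Theorem 3.1]{B3}. Indeed, the hypothesis on $g$ becomes the standing assumption made there: an edge of type $\{x,x,x\}$ requires $g(x)\ge3$, and one of type $\{x,x,y\}$ requires $g(x)\ge2$. The detachment $\scr G$ is then 3-uniform. For distinct $x,y,z$, the values of $\tilde g$ at $\{x,x,x\}$, $\{x,x,y\}$ and $\{x,y,z\}$ are $\binom{g(x)}3$, $\binom{g(x)}2g(y)$ and $g(x)g(y)g(z)$, as in \cite{B3}.

\section{Factorization Consequences}\label{factor}

We recall the main application in \cite{B3}, with essentially the deduction given there. It is not used in Section \ref{proof}.

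Let $n\ge3$ and $\lambda,m_1,\dots,m_n,r_1,\dots,r_k\in\mathbb N$. The hypergraph $\lambda K^3_{m_1,\dots,m_n}$ has $n$ parts, of sizes $m_1,\dots,m_n$, and its edges are $\lambda$ copies of each triple that meets three different parts. It is written $\lambda K_n^3$ when all parts have size one. An \textit{$(r_1,\dots,r_k)$-factorization} is a $k$-edge-coloring in which every vertex has degree $r_j$ in color $j$, for each $j$.

\begin{theorem}[Bahmanian \cite{B3}]
The hypergraph $\lambda K^3_{m_1,\dots,m_n}$ has an $(r_1,\dots,r_k)$-factorization precisely when
\begin{itemize}
\item[\textup{(i)}] all parts have the same size $m$,
\item[\textup{(ii)}] each $r_jmn$ is a multiple of $3$, and
\item[\textup{(iii)}] $r_1+\dots+r_k=\lambda\binom{n-1}2m^2$.
\end{itemize}
\end{theorem}

\begin{proof}
A factorization forces all degrees to be equal. The degrees in parts $p$ and $q$ differ by $\lambda|m_p-m_q|\sum_{i\ne p,q}m_i$, so (i) holds. Color $j$ has $r_jmn/3$ edges, which gives (ii), and counting the edges at one vertex gives (iii).

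Conversely, take one vertex $x$ and, for each $j$, take $r_jmn/3$ edges of type $\{x,x,x\}$ and color $j$. By (iii) there are $\lambda m^3\binom n3$ edges in all. Theorem \ref{main} with $g(x)=n$ gives an $(mr_1,\dots,mr_k)$-factorization of $\lambda m^3K_n^3$. Applying Theorem \ref{main} to this colored hypergraph, with $g$ identically $m$, gives the required factorization.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

To \textit{even out} a pair of integers $(a,b)$ is to replace it by a pair of integers that have the same sum and differ by at most one. The new entries are the floor and the ceiling of $(a+b)/2$, and $2(a^2+b^2)=(a+b)^2+(a-b)^2$. Hence:
\begin{itemize}
\item[(E1)] the new entries lie in every interval that contains $a$ and $b$;
\item[(E2)] the sum of the squares does not increase, and it decreases if $|a-b|\ge2$.
\end{itemize}

\begin{lemma}\label{halve}
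Let $S\subseteq E$ be the disjoint union of $S_1,\dots,S_t$. Then $S$ can be partitioned into two possibly empty sets $A$ and $B$ so that $|A\cap P\cap E_j|$ and $|B\cap P\cap E_j|$ differ by at most one for every $P\in\{S,S_1,\dots,S_t\}$ and every $j\in\{0,\dots,k\}$.
\end{lemma}

\begin{proof}
For each $P$ separately, form disjoint pairs of its elements: first pair elements of equal color for as long as possible, and then pair the remaining elements for as long as possible. For each $j\in\{0,\dots,k\}$, the set $P\cap E_j$ consists of some of these pairs and at most one further element.

The pairs made for $S$ form a matching on $S$, and those made for $S_1,\dots,S_t$ together form a second one. Any cycle in the union of two matchings alternates between them, so this union is bipartite. Let $A,B$ be a bipartition. Every pair has one element in $A$ and one in $B$, and the result follows.
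\end{proof}

Call a $g$-detachment of $\scr F$ \textit{good} if no edge repeats a vertex and (A3) and (A4) hold.

\subsection{Construction of $\scr G$}\label{deal}
Let $X$ be a type occurring in $\scr F$, and let $T_0,\dots,T_{N-1}$ be its lifts. Here $N=\tilde g(X)\ge1$ by the hypothesis on $g$. Number the edges of type $X$ consecutively, one color after another, and give the $i$th edge the lift $T_{i\bmod N}$. Among any $s$ consecutive integers, each residue modulo $N$ occurs $\lfloor s/N\rfloor$ or $\lceil s/N\rceil$ times. Applied to all the edges of type $X$ this gives (A3), and applied to those of one color it gives (A4). Doing this for every type, we obtain a good detachment. (If $X$ does not occur, both sides of (A3) and (A4) are zero.)

Now let $\scr G$ be a good detachment that minimizes
\[
Q(\scr G)=\sum_{j=0}^k\sum_{w\in W}d_{\scr G(j)}(w)^2 .
\]

\subsection{$\scr G$ satisfies (A1) and (A2)}\label{exchange}
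Let $x\in V(\scr F)$, and let $u,v\in W_x$ be distinct. Let $S$ be the set of edges of $\scr G$ that contain exactly one of $u$ and $v$. For $R\subseteq W\setminus\{u,v\}$, let $S_R$ be the set of edges of type $R\cup\{u\}$ or $R\cup\{v\}$. Then $S$ is the disjoint union of the sets $S_R$. Take $A$ and $B$ from Lemma \ref{halve}.

Form $\scr G'$ from $\scr G$ by giving each edge of each $S_R$ the type $R\cup\{u\}$ if it lies in $A$, and the type $R\cup\{v\}$ if it lies in $B$. These two sets are lifts of the same multiset, so $\scr G'$ is again a $g$-detachment in which no edge repeats a vertex. The only multiplicities and degrees that can change are those in the pairs
\[
\bigl(m_{\scr G(j)}(R\cup\{u\}),\ m_{\scr G(j)}(R\cup\{v\})\bigr)
\quad\text{and}\quad
\bigl(d_{\scr G(j)}(u),\ d_{\scr G(j)}(v)\bigr),
\]
where $0\le j\le k$. Each pair keeps its sum, and in $\scr G'$ these pairs become
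\[
\bigl(|A\cap S_R\cap E_j|,\ |B\cap S_R\cap E_j|\bigr)
\quad\text{and}\quad
\bigl(c_j+|A\cap E_j|,\ c_j+|B\cap E_j|\bigr),
\]
where $c_j$ is the number of edges in $E_j$ containing both $u$ and $v$. So, by the choice of $A$ and $B$, every one of these pairs is evened out.

Conditions (A3) and (A4) prescribe the same interval for the two entries of a multiplicity pair, since $R\cup\{u\}$ and $R\cup\{v\}$ lift the same multiset. By (E1), $\scr G'$ is therefore good, and so $Q(\scr G')\ge Q(\scr G)$. By (E2), applied to the degree pairs, this forces
\[
|d_{\scr G(j)}(u)-d_{\scr G(j)}(v)|\le1\qquad\text{for }0\le j\le k.
\]
As $u$ and $v$ were arbitrary, for each $j$ the $g(x)$ integers $d_{\scr G(j)}(w)$ with $w\in W_x$ differ pairwise by at most one. Their sum is $d_{\scr F(j)}(x)$, so each is the floor or the ceiling of $d_{\scr F(j)}(x)/g(x)$. This is (A1) for $j=0$ and (A2) for $j\ge1$. Theorem \ref{main} is proved. \qed

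\section{Algorithmic Aspects}\label{algo}

It is not necessary to find a global minimum of $Q$. Begin with the cyclic assignment of Section \ref{deal}, generating only the lifts that are used. While some $W_x$ contains two vertices whose degrees differ by at least two, overall or in some color, apply the exchange of Section \ref{exchange} to them. The detachment stays good and the nonnegative integer $Q$ decreases. When the process stops, (A1)--(A4) all hold.

Let $D=\sum_x d_{\scr F}(x)$. Every degree in a good detachment $\scr G$ is at most $|E|$, so
\[
Q(\scr G)\le 2\sum_{w\in W}d_{\scr G}(w)^2\le 2|E|D.
\]
Hence there are at most $2|E|D$ exchanges, which is $6|E|^2$ in the 3-uniform case. An exchange consists of sorting edges, pairing them, and two-coloring a union of paths and even cycles. The running time is therefore polynomial in $D+|W|+k$.

\end{document}
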